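\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\title[Walks that switch between step laws]{Short proofs for random walks that switch between step laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider walks on $\Z$ which pick the law of each step from a given family, in a way that may depend on their whole past. Raimond and Schapira found a condition under which all these walks are recurrent. They applied it to Benjamini's walk, which makes a discrete Cauchy jump from each new site and a simple random walk step from the others. We give a short proof of their theorem: the largest probability of avoiding the origin gives rise to a bounded subharmonic function of a recurrent Markov chain, and this forces it to vanish. We also derive their weak law of large numbers from a counting argument, which applies to every symmetric jump law in the domain of normal attraction of a Cauchy law.
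\end{abstract}

\maketitle

\section{Introduction}

A walk which changes its step law in reaction to its own past is usually not Markovian, and even its recurrence can be hard to decide. Well known examples are the excited walk of Benjamini and Wilson \cite{BW}, which has a drift on first visits only, and the balanced excited walks of Benjamini, Kozma and Schapira \cite{BKS}, for which both step laws are centered. Recurrence of a planar walk of the second kind was proved only recently, by Qin \cite{Q}.

We work in the framework of Raimond and Schapira \cite{RS}. Let $I$ be a finite or countable set, and let $(P_i)_{i\in I}$ be probability laws on $\Z$. Consider a process $(S_n)_{n\ge0}$ on $\Z$, together with indices $(i(n))_{n\ge1}$ in $I$. We call it \emph{admissible} if, for every $n\ge0$,
\begin{equation}\label{adm}
\pp\{S_{n+1}-S_n=y\mid S_0,\dots,S_n,\ i(1),\dots,i(n+1)\}=P_{i(n+1)}(y),\qquad y\in\Z.
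\end{equation}
The rule which selects the indices is arbitrary and may be randomized. We call the process \emph{recurrent} if almost surely it visits every integer infinitely often.

Recurrence of each $P_i$ separately is not enough: Durrett, Kesten and Lawler \cite{DKL} obtained transient walks by switching between two centered laws. In dimension three and higher, Peres, Popov and Sousi \cite{PPS} proved transience under all switching rules by finding one explicit function which is superharmonic for all the step laws at once.

In \emph{Benjamini's walk} there are two laws, and $i(n+1)=2$ exactly when $S_n\notin\{S_0,\dots,S_{n-1}\}$. The law $P_1$ is uniform on $\{-1,1\}$, and $P_2$ is symmetric and in the domain of normal attraction of a Cauchy law. Benjamini asked whether this walk is recurrent, and whether $S_n/n$ tends to $0$ in probability. Both questions are answered positively in \cite{RS} when $P_2$ is the \emph{discrete Cauchy law}, that is, the law of the point at which planar simple random walk first returns to the horizontal axis. Recurrence is deduced there from a general criterion, \cite[Theorem 2.5]{RS}, which is the main result of that paper. Its proof, the only one we know of, builds a three-dimensional process which follows the switching rule excursion by excursion, and identifies the law of its trace on the axis. A separate time change is then needed to reach Benjamini's walk.

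In Section 2 we prove the criterion in full generality, without either construction. We eliminate the switching rule at the outset, by maximizing over all rules the probability of avoiding the origin. What remains is a short chain of inequalities between bounded functions. The hypotheses and the example are those of \cite{RS}. The two tools are classical: the optimality inequality of dynamic programming (see Dubins and Savage \cite{DS}), and the fact that bounded subharmonic functions of a recurrent chain are constant. The new step is to connect them through the envelope \eqref{defg}.

In Section 3 we prove the weak law \cite[Theorem 3.1]{RS}, independently of Section 2. The argument allows any $P_2$ in Benjamini's class, so it answers his second question in the generality in which it was asked. We do not settle his first question for general $P_2$, and we do not treat the transient and continuous variants of the criterion given in \cite{RS}.

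\section{Comparison method}

The laws $P_i$ will come from Markov chains on $\Z^2$ observed on the horizontal axis, all of which stay essentially closer to that axis than one fixed recurrent chain. We first state this precisely. We then reduce recurrence to the vanishing of a single function, and show that this function vanishes.

\subsection{Dominated chains}

Let $Q_0$ and $Q_i$, $i\in I$, be transition matrices on $\Z^2$ which are invariant under horizontal translations (we assume $0\notin I$). Write $\pp^i_{u,w}$ and $\E^i_{u,w}$ for the law and expectation of the chain $(U_n,W_n)$ with matrix $Q_i$ started at $(u,w)$, and set
$$T=\inf\{n\ge1: W_n=0\}.$$
When $T$ is finite $\pp^i_{0,0}$-a.s., we denote by $\p(Q_i)$ the law of $U_T$ under $\pp^i_{0,0}$. Our hypotheses are the following.

\begin{itemize}
\item[(H1)] The law $\p(Q_0)$ is defined, and the random walk with this step law is recurrent. In other words, the $Q_0$-chain started at $(0,0)$ a.s.\ visits every point of the horizontal axis infinitely often.
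\item[(H2)] For each $i\in I$ there is a Markov chain $(U_n,V_n,W_n)$ with state space
$$D=\{(u,v,w)\in\Z^3: |w|\le|v|+1\}$$
such that, from any starting point, $(U_n,V_n)$ is a $Q_0$-chain and $(U_n,W_n)$ is a $Q_i$-chain.
\item[(H3)] There is $p>0$ such that $\pp^i_{0,w}\{T<\infty,\ U_T=0\}\ge p$ for all $i\in I$ and $w=\pm1$.
\end{itemize}

These are the hypotheses of \cite[Theorem 2.5]{RS}. Indeed, a ``successful coupling'' in the sense of \cite{RS} is a chain on $\Z^3$ with the marginals in (H2) which cannot leave $D$, and (H3) is the condition called $C(p)$ there. As in \cite{RS}, we check first that the laws $\p(Q_i)$ exist.

\begin{lem}\label{finite}
Under {\rm(H1)--(H3)}, $\pp^i_{0,0}\{T<\infty\}=1$ for every $i\in I$.
\end{lem}

\begin{proof}
Start the chain of (H2) at $(0,0,0)$. By (H1), $V_n=0$ infinitely often, so $|W_n|\le1$ infinitely often. At each such time $n\ge1$, the conditional probability of $\{T<\infty\}$ given $(U_t,W_t)_{t\le n}$ is at least $p$, by (H3) and translation invariance. By L\'evy's zero-one law these conditional probabilities converge a.s.\ to the indicator of $\{T<\infty\}$, which therefore equals $1$.
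\end{proof}

\subsection{The maximal escape probability}

In this subsection the laws $P_i$ are arbitrary. For $u\in\Z$, let
$$f(u)=\sup\,\pp\{S_n\ne0\text{ for all }n\ge0\},$$
where the supremum is over all admissible processes with $S_0=u$. Note that $0\le f\le1$ and $f(0)=0$. For a law $P$ on $\Z$ we write $Pf(u)=\sum_yP(y)f(u+y)$.

\begin{lem}\label{bellman}
We have $f\le\sup_iP_if$. If $f$ vanishes identically, then every admissible process is recurrent.
\end{lem}

\begin{proof}
Take an admissible process, and fix $x\in\Z$ and $N\ge1$. Conditionally on any values of $S_0,\dots,S_N,i(1),\dots,i(N)$, the process $(S_{N+n}-x)_{n\ge0}$ with indices $(i(N+n))_{n\ge1}$ again satisfies \eqref{adm}. Hence
$$\pp\{S_n\ne x\text{ for all }n\ge N\}\le\E[f(S_N-x)].$$
This proves the second claim. For the first, take $S_0=u$, $x=0$ and $N=1$. The right-hand side is then $\sum_i\pp\{i(1)=i\}P_if(u)\le\sup_iP_if(u)$.
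\end{proof}

\subsection{The recurrence theorem and an example}

The case $c_i=1$ of the next result is \cite[Theorem 2.5]{RS}. Allowing $c_i<1$ costs one line and takes the place of the time change in \cite[Lemma 2.8]{RS}.

\begin{theo}\label{main}
Assume {\rm(H1)--(H3)}. Suppose that for every $i\in I$,
$$\p(Q_i)=c_iP_i+(1-c_i)\delta_0\qquad\text{for some }c_i\in(0,1].$$
Then every admissible process is recurrent.
\end{theo}

\begin{proof}
By Lemma \ref{bellman} it suffices to show that $M=\sup_uf(u)$ is zero. Since $\p(Q_i)f-f=c_i(P_if-f)\ge\min(P_if-f,0)$, the same lemma gives
\begin{equation}\label{sub1}
f\le\sup_i\p(Q_i)f.
\end{equation}

Extend $f$ to the plane by setting $h_i(u,0)=f(u)$ and
$$h_i(u,w)=\E^i_{u,w}[f(U_T);\,T<\infty]\qquad\text{for }w\ne0.$$
Conditioning on the first step shows that $Q_ih_i=h_i$ off the axis, and that $Q_ih_i(u,0)=\p(Q_i)f(u)$. In view of \eqref{sub1}, the function $h=\sup_ih_i$ therefore satisfies, on all of $\Z^2$,
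\begin{equation}\label{sub2}
h\le\sup_iQ_ih_i\le\sup_iQ_ih.
\end{equation}

Now define
\begin{equation}\label{defg}
g(u,v)=\max\{h(u,w):|w|\le|v|+1\}.
\end{equation}
Let $i\in I$ and $(u,v,w)\in D$, and run the chain of (H2) for one step from this point. As it stays in $D$,
$$Q_ih(u,w)=\E[h(U_1,W_1)]\le\E[g(U_1,V_1)]=Q_0g(u,v).$$
Taking the supremum over $i$ and $w$, and using \eqref{sub2}, we get $g\le Q_0g$.

Thus $g$ evaluated along the $Q_0$-chain started at $(0,0)$ is a bounded submartingale, and it converges a.s. By (H1) it takes each value $g(u,0)$ infinitely often, so $g$ is constant on the axis. Finally, $h(0,0)=f(0)=0$, and $h(0,\pm1)\le(1-p)M$ by (H3), again because $f(0)=0$. Hence for every $u$,
$$f(u)=h(u,0)\le g(u,0)=g(0,0)\le(1-p)M.$$
So $M\le(1-p)M$, and $M=0$.
\end{proof}

\begin{expl}\label{ex}
We recover the recurrence of Benjamini's walk, with the matrices of \cite[Example 2.7]{RS}. Let $Q_0=Q_2$ be the matrix of simple random walk on $\Z^2$, so that $P_2=\p(Q_2)$ is the discrete Cauchy law. Let $Q_1$ send $(u,w)$ to $(u,0)$ with probability $1/2$, and to each of $(u\pm1,0)$ with probability $1/4$. Then $\p(Q_1)=\frac12P_1+\frac12\delta_0$, where $P_1$ is uniform on $\{-1,1\}$. Hypothesis (H1) is P\'olya's theorem, and (H3) holds with $p=1/4$.

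For (H2), let $(U_n,V_n)$ be simple random walk. For $i=1$, put $W_{n+1}=0$. For $i=2$, put
$$W_{n+1}-W_n=s(W_n)s(V_n)(V_{n+1}-V_n),$$
where $s(x)=1$ if $x\ge0$ and $s(x)=-1$ otherwise. The signs are known at time $n$, so $(U_n,W_n)$ is again a simple random walk. The triple stays in $D$: if $W_n=0$ then $|W_{n+1}|\le1$, and otherwise
$$|W_{n+1}|-|W_n|=s(V_n)(V_{n+1}-V_n)\le|V_{n+1}|-|V_n|.$$
By Theorem \ref{main}, every rule for switching between $\pm1$ steps and discrete Cauchy jumps produces a recurrent walk. Benjamini's rule is one of them.
\end{expl}

\section{The weak law of large numbers}

We turn to Benjamini's second question. Recall that a symmetric law is in the domain of normal attraction of a Cauchy law if the random walk $(C_n)$ with this step law is such that $C_n/n$ converges in distribution to a nondegenerate symmetric Cauchy variable $Z$.

\begin{theo}\label{wlln}
Let $P_1$ be a law on $\Z$ with mean zero. Let $P_2$ be a symmetric law on $\Z$ in the domain of normal attraction of a Cauchy law, for instance the discrete Cauchy law. Let $(S_n)$ start at $0$, and use $P_2$ on the first visit to a site and $P_1$ on later visits. Then
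$$\frac1n\max_{t\le n}|S_t|\to0\qquad\text{in probability}.$$
\end{theo}

As in \cite{RS}, the point is to show that $o(n)$ sites are visited in $n$ steps. We do so by observing that they all lie close to the range of an ordinary Cauchy walk. Estimate \eqref{sausage} below is the classical bound of a covering number by a sojourn time; compare Pruitt and Taylor \cite{PT}.

\begin{proof}
Let $(B_n)$ and $(C_n)$ be independent random walks from $0$ with step laws $P_1$ and $P_2$. We may construct $(S_n)$ by reading the first unused increment of $C$ at each new site, and that of $B$ at each old site. If $R_t$ is the number of distinct points among $S_0,\dots,S_{t-1}$, then
\begin{equation}\label{dec}
S_t=B_{t-R_t}+C_{R_t}.
\end{equation}
Put $B_n^*=\max_{t\le n}|B_t|$. By the strong law of large numbers, $B_n^*/n\to0$ a.s.

Let $N_n(L)$ be the number of integers within distance $L$ of $\{C_0,\dots,C_n\}$. By \eqref{dec}, $R_n\le N_n(B_n^*)$. For $x\in\Z$, the strong Markov property at the time $\sigma_x=\inf\{t:|C_t-x|\le L\}$ gives
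$$\pp\{\sigma_x\le n\}\sum_{t=0}^{n-1}\pp\{|C_t|\le L\}\le\sum_{t=0}^{2n-1}\pp\{|C_t-x|\le2L\}.$$
Summing over $x$, we obtain
\begin{equation}\label{sausage}
\E[N_n(L)]\sum_{t=0}^{n-1}\pp\{|C_t|\le L\}\le2n(4L+1).
\end{equation}
Take $L=\delta n$ with $\delta>0$. By dominated convergence,
$$\frac1n\sum_{t=0}^{n-1}\pp\{|C_t|\le\delta n\}\to\int_0^1\pp\{s|Z|\le\delta\}\,ds=\E[\min(1,\delta/|Z|)].$$
Since $R_n\le n$, we have $\E[R_n]\le n\,\pp\{B_n^*>\delta n\}+\E[N_n(\delta n)]$. So \eqref{sausage} yields
$$\limsup_{n\to\infty}\frac{\E[R_n]}n\le\frac{8}{\E[\min(1/\delta,1/|Z|)]}.$$
The density of $Z$ is continuous and positive at $0$, so $\E[1/|Z|]=\infty$. Letting $\delta\to0$, we conclude that $R_n/n\to0$ in probability.

L\'evy's inequality for sums of independent symmetric variables states that $\pp\{\max_{t\le m}|C_t|>y\}\le2\pp\{|C_m|>y\}$. Together with \eqref{dec} it gives, for $\alpha,\ep>0$,
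$$\pp\Big\{\max_{t\le n}|S_t|>2\alpha n\Big\}\le\pp\{B_n^*>\alpha n\}+\pp\{R_n>\ep n\}+2\pp\{|C_{\lfloor\ep n\rfloor}|>\alpha n\}.$$
The right-hand side tends to $2\pp\{\ep|Z|>\alpha\}$ as $n\to\infty$. Letting $\ep\to0$ proves the convergence.

For completeness we recall why the discrete Cauchy law, which is clearly symmetric, is in the required domain. Let $r=r(\theta)$ be the characteristic function of the point where planar simple random walk from $(0,1)$ first hits the axis. From $(0,2)$ the corresponding function is $r^2$, so the first step gives $r=\frac12r\cos\theta+\frac14(1+r^2)$. As $|r|\le1$, it follows that $r=a-\sqrt{a^2-1}$ with $a=2-\cos\theta$. The discrete Cauchy law thus has characteristic function
$$\tfrac12\cos\theta+\tfrac12r=1-\tfrac12\sqrt{a^2-1}=1-\tfrac12|\theta|+o(\theta)\qquad(\theta\to0),$$
and that of $C_n/n$ converges to $\exp(-|\theta|/2)$.
\end{proof}

\end{document}
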